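\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\DAG}{\textsc{dag}}
\newcommand{\org}{\mathrm{org}}
\newcommand{\Get}{\mathsf{get}}
\newcommand{\Put}{\mathsf{put}}
\newcommand{\Set}{\mathsf{set}}
\newcommand{\Inc}{\mathsf{inc}}
\newcommand{\Rot}{\mathsf{rot}}
\newcommand{\Lget}{\mathsf{lget}}
\newcommand{\Sget}{\mathsf{sget}}
\newcommand{\Fill}{\mathit{fill}}
\newcommand{\Load}{\mathit{load}}

\title{A Factorial Lower Bound for Determinizing Unambiguous B\"uchi Automata,
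with Application to Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinizing a B\"uchi automaton with $N$ states takes $2^{\Theta(N\log N)}$
states in the worst case, and so does complementing it. For unambiguous
automata, in which a word has at most one accepting run, the theory of run
\DAG s lowers the cost of complementation to $2^{O(N)}$. The cost of
determinizing them has only been known to lie between that of the subset
construction and that of Safra's construction.

We close this gap. For every $N\geq 2$ we give an unambiguous B\"uchi automaton
with $N$ states for which every equivalent deterministic automaton has at least
$(N-1)!$ states. The bound holds for every Muller acceptance condition, on states
or on transitions, and it also holds for history-deterministic automata. It
matches the upper bound for arbitrary B\"uchi automata up to a factor of
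$2^{O(N)}$. Thus, for unambiguous automata, determinization is strictly harder
than complementation. We then prove $2^{\Omega(N\log N)}$ lower bounds for
determinization over two letters, and for the size of a transducer that realizes
an unambiguous specification.
\end{abstract}

\section{Introduction}

B\"uchi automata \cite{Buc62} are the standard finite representation of
$\omega$-regular languages. They are nondeterministic, while many of their
applications, among them reactive synthesis \cite{PR89} and probabilistic
verification \cite{Var85}, call for a deterministic automaton. Over finite words
the subset construction provides one. Over infinite words the set of reachable
states does not carry enough information, and the result also needs a richer
acceptance condition.

For an automaton with $N$ states, McNaughton's construction is doubly exponential
\cite{McN66}. Safra reduced the cost to $2^{O(N\log N)}$ \cite{Saf88}, and a
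series of refinements \cite{Pit07,KW08,Sch09} brought it to $O((1.65N)^N)$. In
the other direction, Michel proved a factorial lower bound for complementation
\cite{Mic88}, which L\"oding carried over to determinization \cite{Lod99} and Yan
sharpened \cite{Yan08}. Colcombet and Zdanowski found the exact bound for Rabin
automata with acceptance on transitions \cite{CZ09}, and Schewe and Varghese came
within a small constant factor for parity automata \cite{SV14}.

These bounds do not say which feature of nondeterminism is responsible for the
cost. Fogarty, Kupferman, Vardi, and Wilke \cite{FKVW13} asked for a theory that
explains determinization in the way that run \DAG s explain complementation
\cite{KV01}. They order the nodes on each level of the run \DAG\ by their past
visits to accepting states, and use this order to choose between runs that merge.
A set of states together with this preorder suffices for complementation
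\cite{FKVW11}. Their deterministic automaton stores a second preorder as well,
which records common ancestry.

Unambiguous automata let us tell the two costs apart. They recognize all
$\omega$-regular languages \cite{Arn83,CM03}, and Markov chains can be checked
against them in polynomial time \cite{BKKMW23}. Once useless states are removed,
their runs never merge, so there is nothing to choose between. Accordingly, they
can be complemented with $2^{O(N)}$ states \cite{Rab18,LVZ20}, and one might hope
that determinization becomes equally cheap. To our knowledge, the best upper bound
for determinizing them has been the general one, and the best lower bound has been
the roughly $2^N$ inherited from finite words \cite{Leu05}. The factorial lower
bounds above use highly ambiguous automata. Those that proceed through
complementation cannot be adapted, since complementation is now too cheap.

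In this paper we prove that determinizing an unambiguous automaton with $N$ states
can require $(N-1)!$ states. Our automata are very restricted: they have one
accepting state, they are backward deterministic, and they remain unambiguous when
every state is made initial. The target automaton may use any Muller condition on
its transitions, and it need only be history-deterministic \cite{HP06}. The
worst-case cost of determinization is therefore $2^{N\log N\pm O(N)}$ with or
without ambiguity. We do not determine the constant in the $O(N)$ term. We also
show that the cost remains $2^{\Omega(N\log N)}$ over a binary alphabet, and that
in synthesis it cannot be avoided by any method, because the smallest
implementation may itself be that large.

The proof shows that a deterministic automaton must remember a tree that describes
which runs descend from which. Its outline is classical: we pass to nested
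strongly connected parts of the target automaton, and splice runs to show that
different parts cannot meet. Arguments of this kind appear in
\cite{Mic88,Lod99,DJW97,CZ09,SV14}, and nested families of safe words underlie the
layered automata of \cite{CLW26}. Our trees are relatives of the history trees of
\cite{Sch09}. What is new is an unambiguous automaton in which all of this
ancestry matters.

\section{Preliminaries}

We write $[n]$ for $\{1,\ldots,n\}$, and logarithms are to base two.

\subsection{B\"uchi Automata}

A \emph{nondeterministic B\"uchi automaton} (NBW) is a tuple
$\A=\zug{\Sigma,Q,Q^{in},\rho,F}$, with a finite alphabet $\Sigma$, a finite set
$Q$ of states, initial states $Q^{in}\subseteq Q$, a transition function
$\rho\colon Q\times\Sigma\to 2^Q$, and accepting states $F\subseteq Q$. A
\emph{run} on a finite or infinite word $\sigma_0\sigma_1\cdots$ is a sequence
$q_0,q_1,\ldots$ with $q_{k+1}\in\rho(q_k,\sigma_k)$ at every step. It is
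\emph{initial} if $q_0\in Q^{in}$, and \emph{accepting} if it visits $F$
infinitely often. The language $L(\A)$ consists of the infinite words that have an
initial accepting run.

The automaton is \emph{unambiguous} if every word has at most one initial
accepting run. It is \emph{strongly unambiguous} if every word has at most one
accepting run, initial or not \cite{BL10}. It is \emph{backward deterministic} if
every state has at most one predecessor on each letter. In that case, for a finite
word $u$ and a state $q$, at most one run on $u$ ends in $q$. When this run exists,
we call its first state the \emph{origin} of $q$ on $u$, written $\org_u(q)$.
Origins compose: $\org_{uv}(q)=\org_u(\org_v(q))$.

\subsection{Muller Automata and History-Determinism}

A \emph{Muller automaton} is a tuple $\M=\zug{\Sigma,S,s^{in},\Delta,\F}$. Here
$S$ is a finite set of states, $s^{in}$ is the initial state, and $\Delta$ is a
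finite set of transitions, each with a source, a letter, and a target. Parallel
transitions are allowed. The acceptance condition is a family
$\F\subseteq 2^\Delta$. An infinite path is accepting if the set of transitions it
uses infinitely often belongs to $\F$, and $L(\M)$ consists of the labels of the
accepting paths from $s^{in}$. Parity, Rabin, Streett, and Emerson--Lei
conditions, on states or on transitions, are all special cases.

A \emph{resolver} for $\M$ assigns to every finite prefix $h$ of a word in $L(\M)$
a path from $s^{in}$ labeled $h$. We require that longer prefixes receive
extensions of the paths of shorter ones, and that the limit path is accepting for
every word in $L(\M)$. The automaton is \emph{history-deterministic} if it has a
resolver \cite{HP06}. Every deterministic automaton is history-deterministic.

We compare our lower bound with the following upper bound.

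\begin{theorem}[\cite{Sch09}]\label{thm:upper}
Every NBW with $N$ states has an equivalent deterministic Rabin automaton, with
acceptance on transitions, that has $O((1.65N)^N)$ states.
\end{theorem}

\section{Unambiguous Automata that Hide Ancestry}\label{sec:automata}

In this section we define the automata used throughout the paper and describe
their accepting runs. It helps to think of the states as memory locations, and of
the letters as instructions that copy runs from one location to another.

\subsection{The Automata}

\begin{definition}\label{def:U}
Let $n\geq 1$ and $m\geq 0$. The states of the NBW $\U_{n,m}$ are the
\emph{levels} $1,\ldots,n$, the \emph{slots} $p_0,\ldots,p_{m-1}$, and the
\emph{register} $\star$. Levels and slots are together called \emph{cells}. The
only initial state is $1$, and the only accepting state is $\star$. The letters,
and all the transitions, are as follows.
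\begin{itemize}
\item For a cell $x$, on $\Get_x$ every cell has a transition to itself, and $x$
also has a transition to $\star$.
\item For a level $i$, on $\Put_i$ every level below $i$ has a transition to
itself, and $\star$ has a transition to $i$.
\item For a slot $y$ and a level $j$, on $\Set_{y,j}$ every cell other than $y$
has a transition to itself, and $j$ also has a transition to $y$.
\end{itemize}
\end{definition}

The slots are needed only in Section~\ref{sec:applications}. Without them we
obtain $\U_{n,0}$, which has $n+1$ states and $2n$ letters.

By inspection, $\U_{n,m}$ is backward deterministic. Moreover, on every letter
other than $\Put_1,\ldots,\Put_i$, the predecessor of level $i$ is $i$ itself.
Hence
\begin{equation}\label{eq:still}
\org_u(i)=i\quad\text{whenever $u$ contains no letter $\Put_j$ with $j\leq i$.}
\end{equation}

\subsection{Accepting Runs}

Lemma~\ref{lem:runs} shows that the word alone determines where an accepting run
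must be at infinitely many positions.

\begin{lemma}\label{lem:runs}
Let $r$ be an accepting run of $\U_{n,m}$ on a word $w$. Then some letter $\Put_i$
occurs infinitely often in $w$. For the least such $i$, there is a position after
which $r$ visits no level below $i$ and is in state $i$ after every $\Put_i$.
\end{lemma}
\begin{proof}
The register has outgoing transitions only on the letters $\Put_i$, which gives
the first claim. Choose a position at which $r$ is in $\star$, and after which no
$\Put_j$ with $j<i$ occurs. From then on, a level below $i$ has no predecessor
other than itself, so $r$ cannot enter it. After $\Put_i$ a run can only be in one
of the levels $1,\ldots,i$, so $r$ is in $i$.
\end{proof}

\begin{theorem}\label{thm:unambiguous}
The automaton $\U_{n,m}$ is strongly unambiguous.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:runs}, two accepting runs on the same word agree at infinitely
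many positions. By backward determinism, they agree at all earlier positions too.
\end{proof}

\begin{example}\label{ex:basic}
In $\U_{3,0}$, let $h=\Get_1\Put_2$, $u=\Get_2\Put_3$, $u'=\Get_1\Put_3$, and
$\tau=\Get_3\Put_2$. The set of reachable states is $\{1,2,3\}$ after both $hu$
and $hu'$. The word $h(u\tau)^\omega$ is accepted by a run that repeats the cycle
$2,\star,3,\star,2$. The word $h(u'\tau)^\omega$ is rejected: by
Lemma~\ref{lem:runs}, an accepting run would eventually be in state $2$ after
every period, but $\org_{u'\tau}(2)=1$. The two words differ in the level from
which level $3$ descends.
\end{example}

\section{The Lower Bound}\label{sec:lower}

In this section we show that the ancestry of every state must be remembered, and
that it must be remembered for all states at once. We fix $n$ and $m$, a Muller
automaton $\M=\zug{\Sigma,S,s^{in},\Delta,\F}$ with $L(\M)=L(\U_{n,m})$, and a
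resolver for $\M$. We write $s(h)$ for the state that the resolver reaches on $h$.

\subsection{Safe Words}

A finite word $h$ \emph{fills} level $i$ if $\U_{n,m}$ has an initial run on $h$
that ends in $i$. Safe words are those that continue such a run without
overwriting a lower level.

\begin{definition}
A finite word $u$ is \emph{$i$-safe} if it contains no letter $\Put_j$ with $j<i$,
and $\org_u(i)=i$.
\end{definition}

\begin{lemma}\label{lem:safe}
For every level $i$, the following hold.
\begin{enumerate}
\item The concatenation of $i$-safe words is $i$-safe.
\item A word that contains no $\Put_j$ with $j\leq i$ is $i$-safe. In particular,
a $k$-safe word is $i$-safe for every $i<k$.
\item If $h$ fills $i$, and $u_1,u_2,\ldots$ are $i$-safe words of which
infinitely many equal $\Get_i\Put_i$, then $hu_1u_2\cdots\in L(\U_{n,m})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 holds because origins compose, and part 2 follows from \eqref{eq:still}.
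For part 3, each $u_k$ has a run from $i$ to $i$, and for $\Get_i\Put_i$ this run
visits $\star$. We append these runs to an initial run on $h$ that ends in $i$.
\end{proof}

By part 3, if $h$ fills $i$ and $u$ is $i$-safe, then the resolver is defined on
$hu$.

\subsection{Stable Histories}

Let $h$ fill level $i$. Define $T_i(h)\subseteq\Delta$ to be the set of
transitions that the resolver takes while reading the suffix $u$ of $hu$, for some
$i$-safe word $u$. If $v$ is $i$-safe, then $hv$ fills $i$, and
Lemma~\ref{lem:safe}.1 gives $T_i(hv)\subseteq T_i(h)$.

\begin{definition}
A word $h$ is \emph{$i$-stable} if it fills $i$, and $T_i(hv)=T_i(h)$ for every
$i$-safe word $v$.
\end{definition}

Lemma~\ref{lem:stable} states that stable words exist, and that the set $T_i(h)$
of a stable word is accepting and strongly connected.

\begin{lemma}\label{lem:stable}
For every level $i$, the following hold.
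\begin{enumerate}
\item If $h$ fills $i$, then $hv$ is $i$-stable for some $i$-safe word $v$.
\item If $h$ is $i$-stable, then $T_i(h)\in\F$. Moreover, every finite path from
$s(h)$ within $T_i(h)$ extends to a cycle at $s(h)$ whose set of transitions is
exactly $T_i(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, choose an $i$-safe word $v$ that minimizes $|T_i(hv)|$.

For part 2, let $T=T_i(h)$. By stability, after any $i$-safe continuation of $h$,
and for any transition in $T$, there is a further $i$-safe word on which the
resolver takes that transition. We append such words forever, going through the
transitions of $T$ in cyclic order, and insert $\Get_i\Put_i$ after each of them.
By Lemma~\ref{lem:safe}.3 the resulting word is in $L(\M)$, so the resolver's path
on it is accepting. After $h$, this path uses only transitions in $T$, and it uses
each of them infinitely often. Hence $T\in\F$, and $T$ is strongly connected. The
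state $s(h)$ is the source of a transition in $T$, which gives the last claim.
\end{proof}

We can now generalize Example~\ref{ex:basic}. Lemma~\ref{lem:separate} says that,
after an $i$-stable word, $\M$ must distinguish a state that descends from level
$i$ from one that descends from a lower level.

\begin{lemma}\label{lem:separate}
Let $h$ be $i$-stable, let $u$ and $u'$ be $i$-safe, and let $x$ be a state of
$\U_{n,m}$. If $\org_u(x)=i$ and $\org_{u'}(x)$ is a level below $i$, then
$s(hu)\neq s(hu')$.
\end{lemma}
\begin{proof}
Let $T=T_i(h)$. Let $\tau=\Put_i$ if $x=\star$, and let $\tau=\Get_x\Put_i$
otherwise. In both cases $\org_\tau(i)=x$. Thus $u\tau$ is $i$-safe, while
$\org_{u'\tau}(i)$ is a level below $i$.

Suppose that $s(hu)=s(hu')$. Since $u'$ is $i$-safe, the resolver provides a path
within $T$ from $s(h)$ to $s(hu')$, labeled $u'$. Since $u\tau$ is $i$-safe, it
also provides a path within $T$ from $s(hu)$, labeled $\tau$. Joining the two, we
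obtain a path within $T$ from $s(h)$, labeled $u'\tau$. By
Lemma~\ref{lem:stable}.2, it extends to a cycle at $s(h)$ whose set of transitions
is $T$. Let $u'\tau z$ be the label of this cycle. As $T\in\F$, the automaton $\M$
has an accepting path on $w=h(u'\tau z)^\omega$. This need not be the resolver's
path, but it shows that $w\in L(\M)$.

Let $r$ be an accepting run of $\U_{n,m}$ on $w$. Every letter of $u'\tau z$
labels a transition in $T$, and so occurs in an $i$-safe word. Since $\tau$ ends
with $\Put_i$, it follows that $i$ is the least level for which $\Put_i$ occurs
infinitely often in $w$. By Lemma~\ref{lem:runs}, in every sufficiently late
period the run $r$ is in state $i$ after $u'\tau$, and visits no level below $i$.
But at the beginning of such a period $r$ is in state $\org_{u'\tau}(i)$, which is
a level below $i$. This is a contradiction.
\end{proof}

\subsection{Counting Ancestry Trees}

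A \emph{plan} is a function $t$ that assigns a level $t(x)$ to every state
$x\neq 1$ of $\U_{n,m}$, such that $t(j)<j$ for every level $j\geq 2$. We regard
$t(x)$ as the parent of $x$, so a plan is a tree on the states, rooted at $1$.
There are $(n-1)!\cdot n^{m+1}$ plans.

For each plan $t$ we construct a word that builds this tree one state at a time,
and stabilizes each level before it moves on. Fix, once and for all, a choice of
the word $v$ in Lemma~\ref{lem:stable}.1 for every $h$ and $i$. The empty word
fills level $1$, and we let $h_1^t$ be its $1$-stable extension. For
$2\leq j\leq n$, let
\[
h_j^t=h_{j-1}^t\;\Get_{t(j)}\,\Put_j\;v_j^t,
\]
where $v_j^t$ is the chosen $j$-safe word that makes $h_j^t$ $j$-stable. This is
well defined because, by induction and \eqref{eq:still}, the word $h_j^t$ fills
all the levels $1,\ldots,j$. Note that $h_j^t$ depends only on $t(2),\ldots,t(j)$.
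Finally, let
\[
w^t=h_n^t\;\Set_{p_0,t(p_0)}\cdots\Set_{p_{m-1},t(p_{m-1})}\;\Get_{t(\star)}.
\]
For a level $i$, let $u_i^t$ be the suffix for which $w^t=h_i^t\,u_i^t$.
Lemma~\ref{lem:plan} confirms that $w^t$ realizes the plan.

\begin{lemma}\label{lem:plan}
The word $u_i^t$ is $i$-safe. If $x$ is not one of the levels $1,\ldots,i$, and
$t(x)\leq i$, then the origin of $x$ on $u_i^t$ is $t(x)$.
\end{lemma}
\begin{proof}
The word $u_i^t$ contains no $\Put_j$ with $j\leq i$, so it is $i$-safe. Write
$u_i^t=abc$, where $b$ is the factor of the construction that writes to $x$. That
is, $b$ is $\Get_{t(x)}\Put_x$ if $x$ is a level, $\Set_{x,t(x)}$ if $x$ is a
slot, and the final letter if $x=\star$. In all three cases $\org_b(x)=t(x)$.

We claim that $\org_c(x)=x$. If $x$ is a level, then $c=v_x^tu_x^t$ is $x$-safe.
If $x$ is a slot, then $c$ writes only to other slots and to the register. If
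$x=\star$, then $c$ is empty. Since $t(x)\leq i$, equation \eqref{eq:still} gives
$\org_a(t(x))=t(x)$, and we conclude by composing origins.
\end{proof}

\begin{theorem}\label{thm:lower}
Every history-deterministic Muller automaton for $L(\U_{n,m})$ has at least
$(n-1)!\cdot n^{m+1}$ states.
\end{theorem}
\begin{proof}
We show that $s(w^t)\neq s(w^{t'})$ for distinct plans $t$ and $t'$. Let $x$ be
the first state in the list $2,\ldots,n,p_0,\ldots,p_{m-1},\star$ on which they
differ. Assume without loss of generality that $t(x)>t'(x)$, and let $i=t(x)$. If
$x$ is a level, then $i<x$. In every case, therefore, $x$ is not among the levels
$1,\ldots,i$, and the two plans agree on $2,\ldots,i$. So $h_i^t$ and $h_i^{t'}$
are the same $i$-stable word $h$.

By Lemma~\ref{lem:plan}, the words $u_i^t$ and $u_i^{t'}$ are $i$-safe. The origin
of $x$ is $i$ on the first of them, and $t'(x)<i$ on the second. By
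Lemma~\ref{lem:separate}, $s(hu_i^t)\neq s(hu_i^{t'})$.
\end{proof}

Taking $m=0$ and $n=N-1$, and using Theorems~\ref{thm:upper}
and~\ref{thm:unambiguous}, we obtain the main result.

\begin{theorem}\label{thm:main}
For every $N\geq 2$ there is a strongly unambiguous, backward deterministic NBW
with $N$ states, one accepting state, and $2N-2$ letters, for which every
equivalent deterministic or history-deterministic Muller automaton has at least
$(N-1)!$ states. Consequently, the worst-case cost of determinizing an unambiguous
NBW with $N$ states is $2^{N\log N\pm O(N)}$.
\end{theorem}

\section{Small Alphabets and Synthesis}\label{sec:applications}

The slots play no part in the order of the levels, so they can be permuted freely
without creating ambiguity. We use them for two further results.

\subsection{A Fixed Alphabet}

We replace the subscripts of the letters by unary addresses. A level is selected
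by a counter, and a slot is selected by rotating all the slots. The slots do not
need to carry the counter, which keeps the automaton small.

\begin{definition}
For $n,m\geq 1$, the states of the NBW $\V_{n,m}$ are the slots
$p_0,\ldots,p_{m-1}$ and the pairs $\zug{x,c}$, where $x$ is a level or $\star$,
and $c\in[n]$. The initial state is $\zug{1,1}$, and the accepting states are the
pairs $\zug{\star,c}$. There are six letters, with the following successors.
\[
\begin{array}{l|l|l|l}
 & \text{from }\zug{j,c} & \text{from }\zug{\star,c} & \text{from }p_y\\ \hline
\Inc & \zug{j,c+1}\text{ if }c<n & \zug{\star,c+1}\text{ if }c<n & p_y\\
\Rot & \zug{j,c} & \zug{\star,c} & p_{(y-1)\bmod m}\\
\Lget & \zug{j,1},\text{ and }\zug{\star,1}\text{ if }j=c & \text{none} & p_y\\
\Sget & \zug{j,1} & \text{none} & p_y,\text{ and }\zug{\star,1}\text{ if }y=0\\
\Set & \zug{j,1},\text{ and }p_0\text{ if }j=c & \text{none} & p_y\text{ if }y\neq 0\\
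\Put & \zug{j,1}\text{ if }j<c & \zug{c,1} & \text{none}
\end{array}
\]
\end{definition}

Lemma~\ref{lem:V} establishes unambiguity on all words, including those that do
not encode a word of $\U_{n,m}$.

\begin{lemma}\label{lem:V}
The automaton $\V_{n,m}$ is unambiguous.
\end{lemma}
\begin{proof}
Call the last four letters in the table \emph{resets}. The \emph{counter} at a
position of a word is one more than the number of letters $\Inc$ since the last
reset, or since the beginning if there is none. Whenever an initial run is in a
pair $\zug{x,c}$, the value $c$ is the counter at that position. Among the slots
and the pairs with the current counter, every state has at most one predecessor on
each letter. So two initial runs that agree at some position agree at all earlier
positions, and it suffices to show that two initial accepting runs agree
infinitely often.

A run can leave the accepting states only on $\Put$. If this letter occurs
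finitely often, then both runs eventually remain in accepting states, where they
agree. Otherwise, define the level of an occurrence of $\Put$ to be the counter
just before it. This is at most $n$, since the runs survive. Let $i$ be the least
level that occurs infinitely often. After the last $\Put$ of a lower level, a pair
$\zug{j,c}$ with $j<i$ can be entered only from a pair with the same $j$. As in
Lemma~\ref{lem:runs}, both runs eventually avoid these pairs, and so both are in
$\zug{i,1}$ after every late $\Put$ of level $i$.
\end{proof}

\begin{theorem}\label{thm:fixed}
There are unambiguous NBWs with $N$ states over six letters for which every
equivalent history-deterministic Muller automaton has
$2^{(1/2-o(1))N\log N}$ or more states. Over two letters, the lower bound is
$2^{\Omega(N\log N)}$.
\end{theorem}
\begin{proof}
Encode the letters of $\U_{n,m}$ by the morphism $e$ given by
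\begin{align*}
e(\Get_j)&=\Inc^{j-1}\,\Lget, &
e(\Get_{p_y})&=\Rot^{y}\,\Sget\,\Rot^{m-y},\\
e(\Put_i)&=\Inc^{i-1}\,\Put, &
e(\Set_{p_y,j})&=\Rot^{y}\,\Inc^{j-1}\,\Set\,\Rot^{m-y}.
\end{align*}
Identify a level or register $x$ with $\zug{x,1}$. By the table, the runs of
$\V_{n,m}$ on $e(\sigma)$ from a state of $\U_{n,m}$ correspond exactly to the
transitions of $\U_{n,m}$ on $\sigma$ from that state. Such a run visits an
accepting state iff it begins or ends in $\star$. Hence $w\in L(\U_{n,m})$ iff
$e(w)\in L(\V_{n,m})$.

Let $\M$ be a history-deterministic Muller automaton for $L(\V_{n,m})$. Define
$\M'$ on the same states, with one $\sigma$-transition for each path of $\M$
labeled $e(\sigma)$. A set of transitions is accepting in $\M'$ if the union of
the corresponding paths is accepting in $\M$. Then $\M'$ recognizes $L(\U_{n,m})$
and inherits a resolver from $\M$. By Theorem~\ref{thm:lower}, $\M$ has at least
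$n^m$ states. The automaton $\V_{n,m}$ has $n^2+n+m$ states, so for large $N$ we
may take $n=\lfloor\sqrt N/\log N\rfloor$ and $m=N-n^2-n$. This gives
$n^m=2^{(1/2-o(1))N\log N}$.

For two letters, encode each of the six letters by three bits, and let the
automaton store up to two pending bits in its state. This multiplies the number of
states by seven and puts the old and new runs in bijection. The same passage from
$\M$ to $\M'$ then applies.
\end{proof}

\subsection{The Size of Implementations}

A \emph{specification} with inputs $I$ and outputs $O$ is a language of infinite
words over $I\times O$. A \emph{transducer} is a finite deterministic machine that
reads one input and writes one output in each step. It \emph{realizes} the
specification if every input sequence, paired with the resulting outputs, belongs
to the language. Some synthesis procedures avoid determinization altogether
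\cite{KV05}. Theorem~\ref{thm:synthesis} shows that they cannot avoid its cost,
even for unambiguous specifications.

\begin{theorem}\label{thm:synthesis}
For every $n\geq 2$ there is a realizable specification with outputs $\{0,1\}$,
given by an unambiguous NBW with $6n+2$ states, such that every transducer that
realizes it has at least $n^n/2$ states.
\end{theorem}
\begin{proof}
We use $\U_{n,2n}$, and name its slots $a_1,\ldots,a_n,b_1,\ldots,b_n$. For a
level $\ell$ and a function $f\colon[n]\to[n]$, let
\[
\Fill(\ell)=\prod_{j=\ell+1}^{n}\Get_{j-1}\Put_j,
\qquad
\Load(f)=\prod_{y=1}^{n}\Set_{a_y,f(y)}\,\Set_{b_y,n+1-f(y)}.
\]
An input is a triple $\zug{y,i,f}$ with $y\in[n]$, $2\leq i\leq n$, and
$f\colon[n]\to[n]$. A step with this input stands for one of the blocks
\begin{align*}
&\Get_{a_y}\,\Put_i\;\Fill(i)\;\Load(f) &&\text{if the output is }1,\\
&\Get_{b_y}\,\Put_{n+2-i}\;\Fill(n+2-i)\;\Load(f) &&\text{if the output is }0.
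\end{align*}
Fix any function $f_0$. A sequence of steps satisfies the specification if
$\Fill(1)\Load(f_0)$, followed by the corresponding blocks, is in $L(\U_{n,2n})$.
An NBW for the specification simulates $\U_{n,2n}$ block by block, and keeps a bit
that tells whether the last block visited $\star$. It has $2(3n+1)$ states. By
backward determinism, its initial runs are in bijection with those of $\U_{n,2n}$,
so it is unambiguous.

Each step begins by copying a slot to some level, which we call its \emph{target}.
That slot was loaded from some level just before the step, which we call its
\emph{source}. The step is \emph{good} if the source is at least the target, and
\emph{bad} otherwise. If the most recently loaded function is $f$, then output $1$
is good iff $f(y)\geq i$, and output $0$ is good iff $f(y)<i$. Given an infinite
sequence of steps, let $\ell$ be the least target that occurs infinitely often. It
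is also the least level for which $\Put_\ell$ occurs infinitely often.

Suppose that all steps are good. Every cell is reachable at the end of every
block. Consider a step with target $\ell$ after which no lower target occurs. At
the end of its block, all levels from $\ell$ upward descend from the node written
by its $\Put_\ell$. Good steps with higher targets preserve this property. So the
next step with target $\ell$ moves a descendant of that node through $\star$ to
level $\ell$. Repeating this gives an initial accepting run. Hence a transducer
that stores the last function and always chooses the good output realizes the
specification.

Suppose instead that all but finitely many steps are bad. Then a run that is in
state $\ell$ after a late $\Put_\ell$ was in a level below $\ell$ just before the
preceding load. By Lemma~\ref{lem:runs}, there is no accepting run.

Now consider a transducer with fewer than $n^n/2$ states. Let $s_0$ be its initial
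state, and choose $y_1$ and $i_1$ arbitrarily. Assume that $s_{k-1}$, $y_k$, and
$i_k$ are defined. By counting, there are distinct functions $f_k$ and $g_k$ such
that the inputs $\zug{y_k,i_k,f_k}$ and $\zug{y_k,i_k,g_k}$, read in $s_{k-1}$,
give the same output $\beta_k$ and the same next state $s_k$. Exchanging their
names if necessary, choose $y_{k+1}$ with $f_k(y_{k+1})>g_k(y_{k+1})$, and let
$i_{k+1}=f_k(y_{k+1})$.

With all of these defined, supply in step $k$ the input $\zug{y_k,i_k,g_k}$ if
$\beta_{k+1}=1$, and the input $\zug{y_k,i_k,f_k}$ otherwise. The transducer
writes $\beta_1\beta_2\cdots$, and every step after the first is bad. So it does
not realize the specification.
\end{proof}

\section{Discussion}

We have shown that unambiguous B\"uchi automata are as hard to determinize as
arbitrary ones, up to a factor of $2^{O(N)}$, although they are much easier to
complement. This locates a source of difficulty that belongs to determinization
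alone. The runs of $\U_{n,m}$ never merge, so the edge pruning of \cite{FKVW13}
removes nothing from its run \DAG. What must still be stored is ancestry. A plan,
restricted to the levels, is a tree order contained in a linear order, and this is
also the shape of the second preorder in the macrostates of \cite{FKVW13}. By
Theorem~\ref{thm:main}, no change of acceptance condition can dispense with this
much information.

Two questions remain open. The first is the base of the exponent. For unambiguous
automata the cost now lies between $(N-1)!$, which is about $(0.37N)^N$, and
$O((1.65N)^N)$, and we do not know whether it is strictly below the general bound.
The second concerns automata that come with their complement. Our automata reject
some words from every state, whereas in the complete unambiguous automata of
Carton and Michel \cite{CM03} every word has an accepting run from exactly one
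state. Can these be determinized with $2^{O(N)}$ states? More generally, do
$2^{O(N)}$ states suffice whenever a language and its complement both have B\"uchi
automata with $N$ states?

\end{document}
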